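\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ul}{\underline{\ell}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\mathbb S^k}

\begin{document}

\title{An optimal Penrose inequality for small null shells in anti-de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, in all space dimensions $n\geq 3$, the optimal Penrose inequality for every null convex surface in anti-de Sitter spacetime whose diameter is below an absolute constant. The cosmological term is included, and no time symmetry or closeness to a round sphere is assumed. For axisymmetric surfaces we prove the inequality whenever the area radius does not exceed the anti-de Sitter radius. In both cases only centered round spheres attain equality.
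\end{abstract}

\section{Introduction}\label{intro}

The Penrose inequality bounds the mass $\mathfrak m$ of a gravitating system from below by the area $A$ of its horizon. When the cosmological constant is negative, normalized so that the anti-de Sitter (AdS) radius is $1$, it reads
\begin{equation}\label{penrose}
\mathfrak m\geq\frac12\left(R^{n-2}+R^{n}\right),\qquad A=\omega_{n-1}R^{n-1}.
\end{equation}
Here $n$ is the dimension of space and $\omega_{n-1}$ is the area of the unit $(n-1)$-sphere; see \cite{G2}, \cite{Ma}. In the asymptotically flat case the term $R^n$ is absent, and for time-symmetric data the inequality is a theorem \cite{HI}, \cite{Br}, \cite{BZ}.

A natural testing ground for (\ref{penrose}) consists of configurations whose mass is an extrinsic curvature integral. For asymptotically hyperbolic graphs, Dahl-Gicquaud-Sakovich \cite{DGS} and de Lima-Gir\~ao \cite{dLG1} bounded the mass from below by a weighted total mean curvature of the horizon. De Lima and Gir\~ao \cite{dLG2} then proved the sharp Alexandrov-Fenchel type inequality for this integral, for star-shaped, strictly mean convex hypersurfaces of $\mathbb H^n$; see also \cite{BHW}. These results concern a moment of time symmetry.

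Penrose's own example \cite{P} is dynamical. A shell of null dust falls in from infinity, leaves the vacuum inside it undisturbed, and forms a marginally trapped surface. The conjecture then becomes an inequality for surfaces of codimension two in the vacuum spacetime. In Minkowski spacetime this is the Gibbons-Penrose inequality \cite{G1}, \cite{MS}, whose proof in four dimensions by Wan and Wang is reported in \cite{LL}. A Schwarzschild version is studied in \cite{BW}. In AdS spacetime the corresponding conjecture is the spacetime form of the inequality of \cite{dLG2}. A recent preprint \cite{O} announces (\ref{penrose}) for smooth three-dimensional spacelike data under the dominant energy condition; we do not use it.

The purpose of this paper is to prove the AdS shell inequality for small black holes. We establish it for all null convex surfaces of small diameter (Theorem \ref{small}), and for all axisymmetric ones with $R\leq1$ (Theorem \ref{axi}). Both results hold in all dimensions, require no energy condition, and include rigidity. The precise statements are in Subsection \ref{descr}. They fall short of the full conjecture: we treat neither $R>1$ nor non-symmetric shells whose diameter is comparable to, or larger than, the AdS radius.

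Theorem \ref{small} does not follow from the Minkowski inequality by continuity. After rescaling, the surfaces in question form a noncompact family, with no bound on curvature or on eccentricity. Moreover, the error made in replacing AdS by Minkowski spacetime is at least of the order of the term $R^n$ that we want to capture.

As in \cite{dLG1}, the starting point is a flux formula (Section \ref{geo}). In Section \ref{proofs} we apply it to an optimal transport map on the sphere of null directions. Optimal transport was used for curvature integrals in \cite{C}, \cite{CW} and \cite{BE}. In our setting the cosmological constant produces a loss, proportional to the variance of the time at which the rays of the shell leave infinity. We absorb it by a Poincar\'e inequality for the area measure of the shell (Proposition \ref{poincare}), whose proof uses the link between transport and Poincar\'e inequalities familiar from \cite{OV}.

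\section{Preliminaries and statement of the results}\label{preli}

In this section we recall how the energy of a shell is computed and state our results. General references are \cite{G1}, \cite{Ma} and \cite{MS}.

\subsection{The energy of a null shell: a review}\label{review}

Let $n\geq3$. We realize AdS spacetime as the quadric
$$
\left\{X=(X_0,x)\in\mathbb C\times\mathbb R^n;\ \langle X,X\rangle=-|X_0|^2+|x|^2=-1\right\}.
$$
Writing $X_0=\rho e^{it}$ with $\rho=\sqrt{1+|x|^2}$, the metric is $b-\rho^2dt^2$, where $b$ is the metric of $\mathbb H^n$. The Killing field $K=\partial_t=(iX_0,0)$ fixes the time orientation. We measure diameters with the Riemannian metric $\overline b=b+\rho^2dt^2$.

Let $\Sigma$ be a smooth, closed, connected spacelike submanifold of dimension
$$
k=n-1,
$$
which we call a surface. Let $\ell,\ul$ be past-directed null normals with $\langle\ell,\ul\rangle=-2$. We set $\chi(v,v')=\langle d\ell(v),v'\rangle$ and $\theta=\tr\chi$, and we define $\underline\theta$ in the same way from $\ul$.

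\begin{definition}\label{convex}
The surface $\Sigma$ is {\em null convex} if $\chi$ is positive definite. Its {\em energy} is
\begin{equation}\label{energy}
E_K(\Sigma)=c_n\int_\Sigma\theta\,\langle\ul,K\rangle\,dA,\qquad c_n=\frac1{2(n-1)\omega_{n-1}}.
\end{equation}
Its {\em area radius} $R$ is defined by $A=|\Sigma|=\omega_{n-1}R^{n-1}$.
\end{definition}

These notions do not depend on the scaling of $\ell$. Null convexity ensures that the light rays leaving $\Sigma$ along $\ell$ reach infinity without focusing. These rays form the shell. Since $K$ is Killing, its divergence along $\Sigma$ vanishes, and hence
$$
E_K(\Sigma)=c_n\int_\Sigma(-\underline\theta)\langle\ell,K\rangle\,dA.
$$
The future outgoing expansion $-\underline\theta$ drops across the shell by a fixed multiple of the density of the dust. Thus $E_K(\Sigma)$ is the total energy of the shell for which $\Sigma$ is marginally trapped. We shall not need the density to be non-negative.

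\begin{example}\label{static}
If $\Sigma$ is a strictly convex hypersurface in a slice $t={\rm const}$, with mean curvature $H$, then $E_K(\Sigma)=c_n\int_\Sigma\rho H\,dA$. This is the horizon term in the mass formula of \cite{DGS} and \cite{dLG1}, and it is the quantity estimated in \cite{dLG2}. For a {\em centered sphere} $\{t={\rm const},\,|x|=R\}$ it equals $(R^{n-2}+R^n)/2$.
\end{example}

\subsection{Null convex surfaces: a description of the results}\label{descr}

\begin{theorem}\label{small}
There is $\varepsilon_0>0$, independent of $n$, such that every null convex surface $\Sigma$ of $\overline b$-diameter at most $\varepsilon_0$ satisfies
\begin{equation}\label{main}
E_K(\Sigma)\geq\frac12\left(R^{n-2}+R^n\right).
\end{equation}
Equality holds if and only if $\Sigma$ is a centered sphere.
\end{theorem}

We call $\Sigma$ {\em axisymmetric} if it is invariant under the rotations of $\mathbb R^n$ that fix an axis. In this case no restriction on the diameter is needed.

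\begin{theorem}\label{axi}
Every axisymmetric null convex surface with $R\leq1$ satisfies (\ref{main}). Equality holds if and only if it is a centered sphere.
\end{theorem}

\begin{remark}
Both theorems hold for any Killing field conjugate to $K$ by an isometry preserving the time orientation, the hypotheses being read in the corresponding frame. In the rest frame of the shell the energy is the mass, so that (\ref{main}) is precisely (\ref{penrose}).
\end{remark}

We write $\mathcal M=c_n^{-1}E_K(\Sigma)$. Then (\ref{main}) is equivalent to
\begin{equation}\label{goal}
\mathcal M\geq\frac kR\,(1+R^2)\,A.
\end{equation}

\section{The geometry of null convex surfaces}\label{geo}

We now parametrize a null convex surface by its null directions. We rescale $\ell$ so that $\ell=(e^{i\tau},\nu)$ with $|\nu|=1$. From now on $\nabla$, $d\nu$ and the dot product refer to the round sphere $\Sp$. For a symmetric endomorphism $G$ we write $G(v,v')=v\cdot Gv'$.

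\begin{proposition}\label{param}
The map $\nu:\Sigma\to\Sp$ is a diffeomorphism. In the resulting parametrization there is a function $r$ on $\Sp$ such that
$$
X=\left(e^{i\tau}(r+ip),\ r\nu+y\right),\qquad q=\nabla\tau,\quad y=pq,\quad p=\sqrt{1+|y|^2}.
$$
Set $\gamma=I-q\otimes q$ and $Q=rI+\nabla y$. Then
\begin{equation}\label{S}
S:=\gamma Q=p\nabla^2\tau+r\gamma
\end{equation}
is positive definite. If the vector field $a$ and the function $w$ are defined by $Q^Ta=\nabla r-y$ and $w=r-a\cdot y$, then
\begin{equation}\label{formulas}
dA=\frac{\det Q}{p}\,d\nu,\qquad\theta=\tr Q^{-1},\qquad
\mathcal M=\int\theta p\left(1+|a|^2+w^2\right)dA.
\end{equation}
\end{proposition}

\begin{proof}
Define real functions $r,p$ by $X_0=e^{i\tau}(r+ip)$. Then $p=\langle\ell,K\rangle>0$. The relation $\langle X,\ell\rangle=0$ gives $x=r\nu+y$ with $y\perp\nu$, and $\langle X,X\rangle=-1$ gives $p^2=1+|y|^2$. From $\langle X,d\ell\rangle=0$ we get $p\,d\tau(v)=y\cdot d\nu(v)$. Hence $d\nu(v)=0$ implies $d\ell(v)=0$, and so $v=0$ by null convexity. Thus $\nu$ is a covering map, and it is a diffeomorphism because $k\geq2$. In particular $\tau$ is a globally defined real function and $y=p\nabla\tau$.

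We have $d\ell(e)=(ie^{i\tau}q\cdot e,\,e)$, so that $\langle d\ell,d\ell\rangle=\gamma$. Note that
$$
\gamma^{-1}=I+y\otimes y,\qquad\gamma y=p^{-2}y,\qquad\det\gamma=p^{-2}.
$$
The orthogonal complement of $\{X,\ell\}$ is spanned by $\ell$ and the image of $d\ell$, and it contains the image of $dX$. Differentiating $x=r\nu+y$ gives
\begin{equation}\label{dx}
dx(e)=Qe+\alpha(e)\nu,\qquad\alpha(e)=(\nabla r-y)\cdot e,
\end{equation}
and therefore $dX(e)=d\ell(Qe)+\alpha(e)\ell$. It follows that the induced metric is $\gamma(Q\cdot,Q\cdot)$ and that $\chi=\gamma Q$. Since $\nabla y=p\gamma^{-1}\nabla^2\tau$, this proves (\ref{S}) and the first two formulas in (\ref{formulas}).

Next, $\langle K,d\ell(e)\rangle=-rq\cdot e$ and $\alpha(e)=a\cdot Qe$, so $\langle K,dX(e)\rangle=(pa-rq)\cdot Qe$. The tangential part of $K$ thus satisfies
$$
|K^T|^2=\gamma^{-1}(pa-rq,pa-rq)=p^2\left(|a|^2+(a\cdot y)^2-2r\,a\cdot y+r^2|q|^2\right).
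$$
Decomposing $K$ into tangential and normal parts gives $\langle\ell,K\rangle\langle\ul,K\rangle=\rho^2+|K^T|^2$. As $\rho^2=p^2+r^2$ and $|q|^2+p^{-2}=1$, we obtain $\langle\ul,K\rangle=p(1+|a|^2+w^2)$.
\end{proof}

Geometrically, $\tau(\nu)$ is the time at which the ray with direction $\nu$ leaves infinity. We set
$$
G=S^{-1},\qquad\Theta=\tr G,
$$
so that $G$ is positive definite, $Q^{-1}=G\gamma$ and $\theta=\Theta-G(q,q)$.

\begin{proposition}\label{flux}
For any vector field $z$ on $\Sp$,
\begin{equation}\label{flux1}
\operatorname{div}\left((\det Q)\,Q^{-1}z\right)=\det Q\left[\tr(Q^{-1}\nabla z)+\theta\,a\cdot z-a\cdot Q^{-1}z\right].
\end{equation}
Consequently, every smooth vector field $Z$ satisfies $\int\mathcal I(Z)\,dA=0$, where
\begin{equation}\label{flux2}
\mathcal I(Z)=\tr(G\nabla Z)+k\,y\cdot Z+\theta\,(a-wy)\cdot Z-G(a,Z).
\end{equation}
\end{proposition}

\begin{proof}
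The tangential part of the exterior derivative of (\ref{dx}) is the Codazzi equation
$$
(\nabla_vQ)e-(\nabla_eQ)v=\alpha(v)e-\alpha(e)v.
$$
Put $v=Q^{-1}z$. The left-hand side of (\ref{flux1}), divided by $\det Q$, is $\tr(Q^{-1}\nabla z)$ plus the trace of $e\mapsto Q^{-1}\left((\nabla_vQ)e-(\nabla_eQ)v\right)$. This trace equals $\theta\alpha(v)-\alpha(Q^{-1}v)$, which proves (\ref{flux1}).

Now take $z=p^{-1}\gamma^{-1}Z=p^{-1}(Z+(y\cdot Z)y)$. Using $\nabla y=Q-rI$, we find
\begin{align*}
p\tr(Q^{-1}\nabla z)={}&\tr(G\nabla Z)+(y\cdot Z)(k-r\theta)\\
&+Z\cdot(I-rQ^{-1})y-p^{-2}\,y\cdot(I-rQ^{-1})\gamma^{-1}Z.
\end{align*}
The last two terms cancel, since each of the two products equals $y\cdot Z-rp^{-2}G(y,Z)$. Moreover,
$$
p\left(\theta\,a\cdot z-a\cdot Q^{-1}z\right)=\theta\left(a\cdot Z+(a\cdot y)(y\cdot Z)\right)-G(a,Z).
$$
Adding these, we see that $\mathcal I(Z)\,dA$ is a divergence times $d\nu$.
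\end{proof}

By (\ref{S}) we have $\tr(G\nabla q)=(k-r\theta)/p$. Hence, for any function $f$,
\begin{equation}\label{flux3}
\mathcal I(fq)=f\left(kp-\theta pw-G(a,q)\right)+G(\nabla f,q).
\end{equation}

\section{The proofs of Theorems \ref{small} and \ref{axi}}\label{proofs}

We start with Theorem \ref{small}. The letter $C$ and the constants implicit in $O(\cdot)$ are absolute; in particular they do not depend on $n$ or on $\Sigma$. We first treat surfaces near the axis of $K$, that is, we assume
\begin{equation}\label{near}
|x|\leq\varepsilon\quad\text{on }\Sigma,
\end{equation}
where $\varepsilon$ is a sufficiently small absolute constant. Then $|r|$, $|y|$ and $|q|$ are at most $\varepsilon$. After a time translation we may assume that $\int\tau\,dA=0$, so that $|\tau|\leq\pi\varepsilon$. By (\ref{S}),
\begin{equation}\label{semiconvex}
\nabla^2\tau+\varepsilon I\geq p^{-1}S>0.
\end{equation}
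The function $h=\tau-\min\tau+\varepsilon$ takes values in $[\varepsilon,(\pi+1)\varepsilon]$ and satisfies $\nabla^2h+hI\geq p^{-1}S$. It is therefore the support function of a convex body contained in a ball of radius $(\pi+1)\varepsilon$. The surface area of this body is $\int\det(\nabla^2h+hI)\,d\nu$, and it is at most that of the ball. Since $dA=p\det S\,d\nu$, we conclude that
\begin{equation}\label{Rsmall}
R\leq5\varepsilon.
\end{equation}

Consider the probability measures $\mu=dA/A$ and $\sigma=d\nu/\omega_k$ on $\Sp$. We transport $\mu$ to $\sigma$ optimally for the cost $c=d^2/2-d^4/576$, where $d$ is the spherical distance. The quartic term will provide some coercivity in the direction of the displacement. The derivative of the cost with respect to $d$ is $\psi(d)$, where $\psi(s)=s-s^3/144$, and $\psi'>0$ on $[0,\pi]$. The cost is thus semiconcave, and it is a strictly convex increasing function of $d$.

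We use the following standard facts; see \cite{Mc}, \cite{CMS} and \cite[Chapters 10 and 11]{V}. There are a semiconvex function $u$ and an almost everywhere injective map $T$, with $T_\#\mu=\sigma$, such that for almost every $\nu$ the function $u+c(\cdot,T(\nu))$ attains its minimum at $\nu$. Moreover, $|\det dT|=d\mu/d\sigma$ almost everywhere.

At a point where $u$ is twice differentiable, $T(\nu)$ is not the antipode of $\nu$, since the cost has a conical maximum there. The conditions for a minimum then read
$$
T(\nu)=\exp_\nu(\vartheta v),\qquad\beta:=\nabla u=\psi(\vartheta)v,\qquad N:=\nabla^2u+\Lambda\geq0.
$$
Here $|v|=1$, $0\leq\vartheta<\pi$, and
$$
\Lambda=\psi'(\vartheta)\,v\otimes v+\psi(\vartheta)\cot\vartheta\,(I-v\otimes v)
$$
is the Hessian of the cost. Differentiating the first order condition gives
$$
\det N=\psi'(\vartheta)\left(\frac{\psi(\vartheta)}{\sin\vartheta}\right)^{k-1}\frac{d\mu}{d\sigma},\qquad
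\frac{d\mu}{d\sigma}=\frac{p\det S}{R^k}.
$$
On $[0,\pi)$ both $\log\psi'$ and $\log(\psi/\vartheta)$ are at least $-\vartheta^2/36$, while $\log(\vartheta/\sin\vartheta)\geq\vartheta^2/6$. As $k\geq2$, the factor in front of $d\mu/d\sigma$ is at least $e^{k\vartheta^2/18}$. The arithmetic-geometric mean inequality now yields
\begin{equation}\label{amgm}
\tr(GN)\geq\frac kR\,p^{1/k}\,e^{\vartheta^2/18}.
\end{equation}

The measure $\mu$ may be almost atomic, so it satisfies no uniform Poincar\'e inequality. The next proposition shows that for the particular function $\tau$ the failure is controlled by the transport cost. We write $\|\cdot\|$ for the norm of $L^2(\mu)$.

\begin{proposition}\label{poincare}
Under the assumptions above,
$$
\|\tau\|^2\leq\frac3k\,\|y\|^2+C\varepsilon\left(\|y\|^2+\|\vartheta\|^2\right).
$$
\end{proposition}

\begin{proof}
Let $\kappa=1/(8\varepsilon)$, so that $|\kappa\tau|\leq1/2$, and let $\phi=\tau\circ T^{-1}$. Then $\mu'=(1-\kappa\tau)\mu$ and $\sigma'=(1-\kappa\phi)\sigma$ are probability measures, and $T_\#\mu'=\sigma'$. Hence the quadratic Wasserstein distances satisfy
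$$
W_2(\mu,\sigma)\leq\|\vartheta\|,\qquad W_2(\mu',\sigma')\leq2\|\vartheta\|.
$$
Solve $\Delta g=\kappa\phi$ on $\Sp$. The path $(1-s\kappa\phi)\sigma$, $0\leq s\leq1$, satisfies the continuity equation with velocity $\nabla g/(1-s\kappa\phi)$. The first positive eigenvalue of $\Sp$ is $k$, so the Benamou-Brenier formula \cite{BB} gives
$$
W_2(\sigma,\sigma')^2\leq2\int|\nabla g|^2d\sigma\leq\frac{2\kappa^2}k\|\tau\|^2.
$$
By the triangle inequality, $W_2(\mu,\mu')\leq\kappa D$, where
$$
D=\sqrt{2/k}\,\|\tau\|+24\varepsilon\|\vartheta\|.
$$

On the other hand, (\ref{semiconvex}) and $|q|\leq|y|$ imply that
$$
\tau(\nu)-\tau(\nu')\leq|y(\nu)|\,d(\nu,\nu')+\frac\varepsilon2\,d(\nu,\nu')^2
$$
for all $\nu,\nu'$. We integrate this against an optimal coupling of $\mu$ and $\mu'$. The left-hand side gives $\kappa\|\tau\|^2$, and therefore $\|\tau\|^2\leq\|y\|D+D^2/16$. Now
$$
\frac{D^2}{16}\leq\frac18\|\tau\|^2+72\varepsilon^2\|\vartheta\|^2,\qquad
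\sqrt{\frac2k}\,\|y\|\|\tau\|\leq\frac7{16}\|\tau\|^2+\frac8{7k}\|y\|^2.
$$
The claim follows, because $128/49<3$.
\end{proof}

We now apply the flux formula to
$$
Z=F\beta+fq,\qquad f=2R+\tau,\qquad F=\sqrt p\left(1-\frac{f^2}4\right).
$$
By (\ref{Rsmall}), $f=O(\varepsilon)$ and $F=1+O(\varepsilon^2)$. The field $\beta$ has bounded variation, and by approximation Proposition \ref{flux} holds for it with $\nabla\beta$ understood as a measure. The singular part of this measure is non-negative, since $u$ is semiconvex, and it is paired with the positive tensor $FG$. Discarding it, we obtain $\int\mathcal I(Z)\,dA\leq0$, where $\mathcal I(Z)$ is now computed with the pointwise Hessian $\nabla^2u=N-\Lambda$.

Since $p\nabla p=(Q-rI)^Ty$ and $QG=\gamma^{-1}$, we have
$$
G(\nabla F,\beta)=\frac F2\,y\cdot\beta-\frac{Fr}{2p^2}\,G(y,\beta)-\frac{f\sqrt p}2\,G(q,\beta).
$$
Combining this with (\ref{formulas}), (\ref{flux2}) and (\ref{flux3}), we arrive at
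\begin{equation}\label{split}
\mathcal M\geq\int(\mathcal A+\mathcal G)\,dA,
\end{equation}
where
\begin{align*}
\mathcal A={}&F\tr(GN)+kpf+\left(k+\tfrac12\right)F\,y\cdot\beta,\\
\mathcal G={}&\theta p\left(1+|a|^2+w^2-fw\right)-F\tr(G\Lambda)+G(q,q)\\
&+F\left(\theta\,a\cdot\beta-G(a,\beta)\right)-\mathcal E,\\
\mathcal E={}&F\theta w\,y\cdot\beta+fG(a,q)+\frac{Fr}{2p^2}G(y,\beta)+\frac{f\sqrt p}2G(q,\beta).
\end{align*}

We claim that $\mathcal G\geq0$ pointwise. Put
$$
\delta=|a|^2+|\beta|^2+|y|^2+(w-f/2)^2,\qquad P=\Theta I-G.
$$
Both $G$ and $P$ lie between $0$ and $\Theta I$, and $\theta=(1+O(\varepsilon^2))\Theta$. Writing $w=(w-f/2)+f/2$ in the first term of $\mathcal E$, we see that $|\mathcal E|\leq C\varepsilon\Theta\delta$. Next, $1+w^2-fw=F/\sqrt p+(w-f/2)^2$, and
\begin{align*}
F\theta\sqrt p-F\Theta+G(q,q)&=F(\sqrt p-1)\Theta+(1-F\sqrt p)\,G(q,q)\\
&\geq\left(\tfrac14-C\varepsilon\right)\Theta|y|^2.
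\end{align*}
The elementary inequality $1-\vartheta\cot\vartheta\geq\vartheta^2/3$, together with $0\leq\psi\leq\vartheta$, gives $1-\psi\cot\vartheta\geq\psi^2/3$. Also $1-\psi'\geq\psi^2/48$. Hence
$$
\Theta-\tr(G\Lambda)\geq\frac13P(\beta,\beta)+\frac1{48}G(\beta,\beta)=\frac5{16}P(\beta,\beta)+\frac1{48}\Theta|\beta|^2.
$$
Finally, $\theta\,a\cdot\beta-G(a,\beta)=P(a,\beta)-G(q,q)\,a\cdot\beta$, and
$$
P(a,\beta)\geq-\frac5{16}P(\beta,\beta)-\frac45\Theta|a|^2.
$$
Adding these estimates, we find for small $\varepsilon$ that
\begin{equation}\label{Gpos}
\mathcal G\geq\Theta\left(\frac{|a|^2}5+\frac{|\beta|^2}{48}+\frac{|y|^2}4+\left(w-\frac f2\right)^2-C\varepsilon\delta\right)\geq\frac{\Theta\delta}{50}.
\end{equation}

We turn to $\mathcal A$. The cosmological term, and the loss mentioned in the Introduction, both come from the identity
$$
1-\frac{f^2}4+Rf=1+R^2-\frac{\tau^2}4.
$$
Using (\ref{amgm}), (\ref{Rsmall}) and the bound
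$$
p^{\frac12+\frac1k}e^{\vartheta^2/18}\geq1+\left(\frac12+\frac1k\right)\log p+\frac{\vartheta^2}{18},
$$
we get
$$
\frac Rk\,\mathcal A\geq1+R^2-\frac{\tau^2}4+\left(\frac14+\frac1{2k}\right)|y|^2+\frac{\vartheta^2}{18}-C\varepsilon\left(|y|^2+\vartheta^2\right).
$$
We integrate and apply Proposition \ref{poincare}:
$$
\frac Rk\int\mathcal A\,d\mu\geq1+R^2+\left(\frac{k-1}{4k}-C\varepsilon\right)\|y\|^2+\left(\frac1{18}-C\varepsilon\right)\|\vartheta\|^2.
$$
For small $\varepsilon$ the right-hand side is at least $1+R^2$. Together with (\ref{split}) and (\ref{Gpos}), this proves (\ref{goal}). If equality holds, then $\delta=0$ almost everywhere. Thus $y=0$, $\tau=0$ and $r=w=R$, which means that $\Sigma$ is a centered sphere. Theorem \ref{small} is therefore proved under the assumption (\ref{near}), and we now fix $\varepsilon$.

It remains to remove (\ref{near}). Let $\Sigma$ have $\overline b$-diameter at most $\varepsilon_0$, and write $X_0=X'+iX''$. After a rotation and a time translation, we may assume that $\Sigma$ contains the point with $X_0=\cosh s$ and $x=(\sinh s,0,\dots,0)$, where $s\geq0$. The function $\log\rho$ is $1$-Lipschitz on $\mathbb H^n$. Hence every point of $\Sigma$ has $\rho|t|\leq C\varepsilon_0$, and its projection to $\mathbb H^n$ lies within $\varepsilon_0$ of that of the chosen point. In particular $X''=O(\varepsilon_0)$ and $X'=\rho+O(\varepsilon_0^2/\rho)$. Consider the isometric change of coordinates
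$$
\tilde X'=X'\cosh s-x_1\sinh s,\qquad\tilde x_1=x_1\cosh s-X'\sinh s,
$$
the other coordinates being unchanged. On $\Sigma$ we then have $|\tilde x|\leq C\varepsilon_0$ and $\tilde X_0=1+O(\varepsilon_0)$. If $\tilde K$ is the static Killing field of the new coordinates, then $K=(\cosh s)\tilde K+(\sinh s)B$, where $B=\tilde x_1\partial_{X''}+X''\partial_{\tilde x_1}$. Therefore
$$
K-\tilde K=\sinh s\left(\tanh(s/2)\,\tilde K+B\right).
$$
In the new coordinates $B=O(\varepsilon_0)$ on $\Sigma$. So there is an absolute constant $C_1$ such that $K-\tilde K$ is future timelike along $\Sigma$ whenever $\tanh(s/2)\geq C_1\varepsilon_0$. In that case (\ref{energy}) gives $E_K(\Sigma)>E_{\tilde K}(\Sigma)$, and (\ref{near}) holds in the new coordinates if $\varepsilon_0$ is small. Hence (\ref{main}) holds strictly. If instead $\tanh(s/2)<C_1\varepsilon_0$, then (\ref{near}) holds in the original coordinates, again for $\varepsilon_0$ small. This completes the proof of Theorem \ref{small}.

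\medskip

We pass to Theorem \ref{axi}, and we no longer assume (\ref{near}). Let $\varphi\in[0,\pi]$ be the polar angle on $\Sp$, measured from the axis of symmetry. The functions $r$ and $\tau$ depend only on $\varphi$. Thus $y=\eta\,\partial_\varphi$ for some function $\eta$, and $a$ is also a multiple of $\partial_\varphi$, which we identify with its coefficient. The eigenvalues of $Q$ are
$$
Q_1=r+\eta'>0,\qquad Q_2=r+\eta\cot\varphi>0,
$$
the second with multiplicity $k-1$. Let $\zeta(\varphi)$ be a bounded function, smooth on $(0,\pi)$. Integrating (\ref{flux1}) with $z=\zeta\partial_\varphi$ gives
\begin{equation}\label{flux4}
\int\left(\frac{\zeta'}{Q_1}+(k-1)\frac{\zeta\cot\varphi+a\zeta}{Q_2}\right)p\,dA=0,
\end{equation}
since the flux through small spheres around the poles tends to zero.

Let $\tilde\varphi:[0,\pi]\to[0,\pi]$ be the increasing map that transports $\mu$ to $\sigma$. It satisfies
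\begin{equation}\label{rearr}
\tilde\varphi'\left(\frac{\sin\tilde\varphi}{\sin\varphi}\right)^{k-1}=\frac{Q_1Q_2^{k-1}}{pR^k}.
\end{equation}
Put $\vartheta=\tilde\varphi-\varphi\in(-\pi,\pi)$ and choose
$$
\zeta=(1-R^2)\vartheta+\lambda\eta,\qquad\lambda=2R\,\frac{\operatorname{arcsinh}\eta}{\eta}.
$$
Then $2R/p\leq\lambda\leq2R$ and $(\lambda\eta)'=(2R/p)(Q_1-r)$. Adding (\ref{flux4}) to the expression for $\mathcal M$ in (\ref{formulas}), we obtain
\begin{equation}\label{axisplit}
\mathcal M=\int\left(\frac{B_1}{Q_1}+(k-1)\frac{B_2}{Q_2}+\frac{2R}p+(k-1)\lambda\right)p\,dA,
\end{equation}
where
\begin{align*}
B_1&=(1-R^2)\,\tilde\varphi'+\left(R^2+a^2+w^2-2Rr/p\right),\\
B_2&=(1-R^2)\left(1+a^2+a\vartheta+\vartheta\cot\varphi\right)+R^2a^2+\left(R^2+w^2-\lambda w\right).
\end{align*}
Since $r=w+a\eta\leq p\sqrt{a^2+w^2}$, the last bracket in $B_1$ is non-negative. So is the last bracket in $B_2$, because $0<\lambda\leq2R$. Moreover,
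$$
1+a^2+a\vartheta+\vartheta\cot\varphi\geq\left(1-\vartheta\cot\vartheta-\frac{\vartheta^2}4\right)+\frac\vartheta{\sin\vartheta}\,\frac{\sin\tilde\varphi}{\sin\varphi}\geq\frac{\sin\tilde\varphi}{\sin\varphi}.
$$
As $R\leq1$, the arithmetic-geometric mean inequality and (\ref{rearr}) give
$$
\frac{B_1}{Q_1}+(k-1)\frac{B_2}{Q_2}\geq(1-R^2)\frac k{Rp^{1/k}}\geq(1-R^2)\frac k{Rp}.
$$
The remaining two terms in the bracket of (\ref{axisplit}) add up to at least $2kR/p$, and (\ref{goal}) follows.

If equality holds, then $\lambda=2R/p$ everywhere, which forces $\eta=0$. Thus $\tau$ is constant and $\lambda=2R$. The last bracket in $B_2$ must vanish as well, so $r=w=R$ and $\Sigma$ is a centered sphere. This completes the proof of Theorem \ref{axi}.

\begin{remark}
The diameter bound in Theorem \ref{small} is tied to the following point. The operator $Q$ is self-adjoint for the metric $\gamma$ that the shell induces at infinity, whereas the transport takes place in the round metric. For rays passing far from the center, $p$ is large and the two metrics are very different, so that the estimate (\ref{Gpos}) is lost. In the axisymmetric case $Q$ is self-adjoint for both metrics, and the difficulty does not arise. We expect (\ref{main}) to hold for all null convex surfaces, but the arguments above do not prove this.
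\end{remark}

\end{document}
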